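\documentclass[11pt, reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{notation}[theorem]{Notation}

\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\diag}{diag}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\kk}{\Bbbk}
\newcommand{\one}{\mathbf 1}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}

\begin{document}

\title{Resurgence and Uniform Containments for GL-Invariant Ideals}
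\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study ideals in the entries of a generic $r\times n$ matrix, $r\le n$, that are stable under row and column operations. For every such ideal, in every characteristic, we compute all skew Waldschmidt constants and the asymptotic resurgence, and we show that the generalized symbolic Rees algebras are Noetherian. This frees results of Bisui and Seceleanu from their hypotheses on the Rees valuations and on the field. In characteristic zero we also treat the resurgence itself. If the $t\times t$ minors generate the largest associated prime of $I$, then $I^{(hk)}\subseteq I^k$ for $h=\min\{r-t+1,2t-1\}$. For isotypic ideals one can take $h=\min\{r-t+1,t\}$, and no smaller integer works. For $t\geq (r+1)/2$ we find the largest resurgence that an invariant ideal can have.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
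\tableofcontents

\section{Introduction}\label{s: intro}

Let $\kk$ be an infinite field, let $X$ be an $r\times n$ matrix of variables with $r\le n$, and let $G=\GL_r(\kk)\times\GL_n(\kk)$ act on $R=\kk[X]$ by row and column operations. The nonzero $G$-invariant primes are the ideals $D_t$ of $t\times t$ minors. Following Bisui and Seceleanu \cite{BS}, we attach to a $G$-invariant ideal $I$ its \emph{generalized symbolic powers}
\[
I^{(m)_t}=I^mR_{D_t}\cap R,\qquad 1\le t\le r .
\]
When $D_t$ is the largest associated prime of $I$, these are the usual symbolic powers $I^{(m)}$. We write
\[
q=r-t+1
\]
throughout. Symbolic and ordinary powers are compared by the \emph{resurgence} \cite{BH} and the \emph{asymptotic resurgence} \cite{GHV},
\[
\rho^t(I)=\sup\left\{\tfrac mk : I^{(m)_t}\not\subseteq I^k\right\},\qquad
\wh\rho^{\,t}(I)=\sup\left\{\tfrac mk : I^{(ml)_t}\not\subseteq I^{kl}\text{ for } l\gg0\right\}.
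\]
The growth of the symbolic powers along a valuation $v$ is measured by the \emph{skew Waldschmidt constant} $\wh v^{\,t}(I)=\lim_m v(I^{(m)_t})/m$. We omit $t$ from the notation for the usual symbolic powers.

In characteristic zero, every invariant ideal is a sum $I_\Sigma=\sum_{\sigma\in\Sigma}I_\sigma$ of isotypic ideals, indexed by an antichain $\Sigma$ of Young diagrams with at most $r$ columns \cite{DEP}. In that setting the main theorem of \cite{BS} describes $I_\Sigma^{(m)_t}$ by Littlewood--Richardson coefficients, shows that these ideals form a Noetherian algebra, and computes the Waldschmidt constant. It also gives a formula for $\wh\rho^{\,t}(I_\Sigma)$, provided that every Rees valuation of $I_\Sigma$ is the order of vanishing along some $D_j$. An example in \cite{BS} shows that this formula fails in general. For the products $D_\sigma=D_{\sigma_1}\cdots D_{\sigma_s}$ the resurgence equals the asymptotic resurgence \cite{BS}. Bisui, Maithani, Mohana Sundaram, Seceleanu and Stern \cite{BMMSS} have since solved the containment problem for such products in four families of determinantal rings. Neither paper determines the resurgence of other invariant ideals. The general theorems of \cite{ELS,HH} give $I^{(hk)}\subseteq I^k$ with $h=q(n-t+1)$, the height of $D_t$.

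Our first theorem needs no hypothesis on the Rees valuations or on the characteristic. For a diagram $\sigma$, let $K_\sigma$ be the product of the leading principal minors of sizes $\sigma_1,\sigma_2,\ldots$, and let $\sigma^\vee=(a_1\ge\cdots\ge a_r\ge 0)$ list the column lengths of $\sigma$. For any invariant ideal $I$, let $\Sigma$ be the set of minimal diagrams with $K_\sigma\in I$, and put $\Sigma^\vee=\{\sigma^\vee:\sigma\in\Sigma\}$. In characteristic zero this means $I=I_\Sigma$. For $a\in\Sigma^\vee$ and $t\le j\le r$ set
\begin{equation}\label{eq: average}
a^{[j]}=(\underbrace{\bar a,\ldots,\bar a}_{j},a_{j+1},\ldots,a_r),\qquad \bar a=\frac{a_t+\cdots+a_j}{j-t+1}.
\end{equation}
For $b\in\RR_{\ge0}^r$ write $\gamma_i(b)=b_i+\cdots+b_r$ and
\begin{equation}\label{eq: omega}
\omega_\Sigma(b)=\max\Big\{\sum_{a\in\Sigma^\vee}x_a \ :\ x_a\ge0,\ \sum_{a\in\Sigma^\vee}x_a\gamma_i(a)\le\gamma_i(b)\text{ for }1\le i\le r\Big\}.
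\end{equation}

\begin{thmA}
Let $I$ be a nonzero proper $G$-invariant ideal, in any characteristic, and let $1\le t\le r$.
\begin{enumerate}
\item For every real valuation $v$ that is nonnegative on $R$,
\[
\wh v^{\,t}(I)=\min_{a\in\Sigma^\vee,\ t\le j\le r}\ \sum_{i=1}^r\big(v(D_i)-v(D_{i-1})\big)\,a^{[j]}_i,\qquad\text{where }D_0=R.
\]
\item If $I\subseteq D_t$, the asymptotic resurgence is
\[
\wh\rho^{\,t}(I)=\max_{a\in\Sigma^\vee,\ t\le j\le r}\ \frac1{\omega_\Sigma(a^{[j]})}.
\]
\item If $D_t$ is the largest associated prime of $I$, then $\wh\rho(I)\le tq/r=\wh\rho(D_t)$.
\item The generalized symbolic Rees algebra $\bigoplus_{m\ge0}I^{(m)_t}T^m$ is Noetherian.
\end{enumerate}
\end{thmA}

The condition in (2) only excludes the case in which every $I^{(m)_t}$ is the unit ideal. Our second theorem concerns individual containments. These are not governed by valuations, and $\rho(I)>\wh\rho(I)$ already occurs for an isotypic ideal of a $3\times3$ matrix.

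\begin{thmB}
Assume $\operatorname{char}\kk=0$ and $1<t<r$. Let $I=I_\Sigma$ have largest associated prime $D_t$.
\begin{enumerate}
\item We have $I^{(qk)}\subseteq I^k$ for all $k$. More precisely,
\[
\rho(I)\le q-\frac1\kappa,\qquad\text{where }\kappa=\Big\lfloor\frac{r-1}{r-t}\Big\rfloor .
\]
If $q\le t$, equality holds for the rectangular diagrams $(t^c)$ with $c\ge q$.
\item For $k\ge2$ we have $I^{(m)}\subseteq I^k$ whenever
\[
m\ge tk+(t-1)\big(\min\{k-1,|\Sigma|\}-1\big).
\]
In particular $\rho(I)\le 2t-1$, whatever the size of the matrix.
\item Put $h=\min\{t,q\}$. Then $I^{(2h)}\subseteq I^2$, and $I^{(hk)}\subseteq I^k$ for all $k$ if $I$ is isotypic. For all $r$ and $t$ as above, some isotypic ideal has $I^{(2h-1)}\not\subseteq I^2$.
\end{enumerate}
\end{thmB}

For $t=1$ and $t=r$ the symbolic and ordinary powers agree. Theorem B thus finds the least integer slope that works for all isotypic ideals, and also the least that works for all invariant ideals when $q\le t$. When $t<q$ it places the latter between $t$ and $2t-1$. We do not know whether $I^{(tk)}\subseteq I^k$ holds for every $\Sigma$ when $k\ge3$.

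We also show that $I_\sigma^k=D_\sigma^k$ for $k\ge r$. This solves the containment problem for isotypic ideals in that range (Theorem \ref{thm: isotypic}) and extends the nonvanishing theorem in the appendix of \cite{BS}.

Theorem A rests on the Smith normal form over a valuation ring, which takes the place of the Littlewood--Richardson rule. For Theorem B we translate the description of symbolic powers in \cite{BS} into a problem on sums of Hermitian matrices. Part (2) requires a new result on that problem, which we combine with the Alon--Frankl--Lov\'asz theorem on Kneser hypergraphs.

Section \ref{s: prelim} collects the background. Section \ref{s: asymptotic} proves parts (1)--(3) of Theorem A, Section \ref{s: containment} proves Theorem B, and Section \ref{s: Rees} proves part (4) of Theorem A. The appendix contains the result on Hermitian matrices.

\section{Preliminaries}\label{s: prelim}

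Our statements are unaffected by algebraic extensions of $\kk$, so we take $\kk$ algebraically closed.

\subsection{Young diagrams and highest weight vectors}

A \emph{partition} is a weakly decreasing vector of nonnegative integers. Inequalities between vectors are entrywise, exponents denote repeated entries, and $\one=(1,\ldots,1)$. We write $[N]=\{1,\ldots,N\}$, $b(S)=\sum_{s\in S}b_s$, and $|b|$ for the sum of all entries of $b$. With $h_0=b_{r+1}=0$, summation by parts gives
\begin{equation}\label{eq: parts}
\langle h,b\rangle:=\sum_i h_ib_i=\sum_i(h_i-h_{i-1})\gamma_i(b)=\sum_i(h_1+\cdots+h_i)(b_i-b_{i+1}).
\end{equation}

Let $\Delta_i$ be the leading principal $i\times i$ minor of $X$, with $\Delta_0=1$. For a partition $b=\sigma^\vee$ put
\[
K(b)=K_\sigma=\prod_{i=1}^r\Delta_i^{\,b_i-b_{i+1}}.
\]
This polynomial has \emph{row degree} $b$, meaning that it is homogeneous of degree $b_i$ in the $i$-th row of $X$. Let $U\subseteq G$ be the maximal unipotent subgroup of substitutions $X\mapsto AXB$ with $A$ lower and $B$ upper unitriangular. By Gaussian elimination a $U$-invariant of $R$ is a Laurent polynomial in the $\Delta_i$. These minors are distinct irreducibles, so $R^U=\kk[\Delta_1,\ldots,\Delta_r]$. An invariant ideal $J$ is graded by row degree, so $J^U$ is spanned by the $K(b)$ that lie in $J$. If $J\neq0$ then $J^U\ne0$. Together with Dickson's lemma, this shows that the set $\Sigma$ of the introduction is finite and nonempty.

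\subsection{Symbolic powers and valuations}

The associated primes of a nonzero invariant ideal are invariant, so they are among the $D_i$. Since $\Delta_{t-1}\in D_i$ exactly when $i<t$, primary decomposition gives
\begin{equation}\label{eq: saturation}
I^{(m)_t}=I^m:\Delta_{t-1}^\infty .
\end{equation}
If $D_t$ is the largest associated prime of $I$, then $\Delta_1,\ldots,\Delta_{t-1}$ are nonzerodivisors modulo $I$. In that case the minimality of the diagrams in $\Sigma$ forces
\begin{equation}\label{eq: equal}
a_1=\cdots=a_t\quad\text{for all }a\in\Sigma^\vee.
\end{equation}

By a \emph{valuation} we mean a real valuation of the fraction field of $R$ that is nonnegative on $R$. Its \emph{type} is the vector $h$ with $h_i=v(D_i)-v(D_{i-1})$. We use two standard facts on integral closure \cite[Theorems 6.8.3 and 13.3.3]{HS}. First, $f\in\overline J$ if and only if $v(f)\ge v(J)$ for all valuations $v$. Second, $\overline{J^{k+rn}}\subseteq J^k$ by the Brian\c con--Skoda theorem.

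\subsection{Littlewood--Richardson coefficients and Hermitian matrices}\label{ss: Horn}

\begin{definition}
Let $a^1,\ldots,a^k,b\in\RR^N$ be weakly decreasing. We write
\[
b\succeq a^1*\cdots*a^k
\]
if there are complex Hermitian matrices $A_1,\ldots,A_k,B$ with these spectra such that $B-\sum A_i$ is positive semidefinite. We abbreviate $k$ equal factors to $a^{*k}$.
\end{definition}

This relation survives if we reorder the factors, increase $b$, decrease an $a^i$, or add the same multiple of $\one$ to $b$ and to one factor. For nonnegative vectors it is unaffected by appending zeros, since the $A_i$ then vanish on the kernel of $B$.

Fix complete flags $E^1_\bullet,\ldots,E^k_\bullet$ and $F^\bullet$ of $\CC^N$ in general position, indexed so that $\dim E^i_s=s=\operatorname{codim}F^s$. The \emph{position} of a subspace $W$ consists of the sets
\[
P_i(W)=\{s: W\cap E^i_s\ne W\cap E^i_{s-1}\},\qquad Q(W)=\{s:W\cap F^{s-1}\neq W\cap F^s\}.
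\]
Each has $\dim W$ elements and grows with $W$. A \emph{gap} of $P\subseteq[N]$ is an element of $[N]\setminus P$. Let $\pi(P)$ be the partition with one entry for each gap, equal to the number of elements of $P$ smaller than that gap. The first gaps give the smallest entries.

The following theorem is Fulton's version of the work of Klyachko \cite{Kly} and Knutson--Tao \cite{KT}.

\begin{theorem}\label{thm: Horn}
Let $a^1,\ldots,a^k,b\in\RR^N$ be weakly decreasing.
\begin{enumerate}
\item We have $b\succeq a^1*\cdots*a^k$ if and only if $\sum_ia^i(P_i(W))\le b(Q(W))$ for every subspace $W$. In particular, the tuples satisfying this relation form a convex cone.
\item For partitions, $b\succeq a^1*\cdots*a^k$ if and only if the Littlewood--Richardson coefficient $c^\nu_{a^1,\ldots,a^k}$ is nonzero for some partition $\nu\le b$.
\item Subsets $P_1,\ldots,P_k,Q$ of $[N]$ of equal size are the position of some subspace if and only if $\pi(Q)\succeq\pi(P_1)*\cdots*\pi(P_k)$.
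\end{enumerate}
\end{theorem}

\begin{proof}
By Kleiman transversality, a position occurs exactly when the corresponding product of Schubert classes is nonzero. So (1) is \cite[Theorem 3]{Ful2}, applied to $A_1,\ldots,A_k,-B$. Part (2) follows from \cite[Proposition 2]{Ful2} and \cite[Theorem 17]{Ful1}. For (3), identify the Grassmannian with its dual. The Schubert classes are then indexed by the $\pi(P_i)$ and by the complement of $\pi(Q)$ in the ambient rectangle. Their product is nonzero exactly when $c^\nu_{\pi(P_1),\ldots,\pi(P_k)}\ne0$ for some $\nu\le\pi(Q)$, and (2) applies.
\end{proof}

\section{Asymptotic Invariants of GL-Invariant Ideals}\label{s: asymptotic}

The characteristic is arbitrary in this section. An invariant ideal need not be determined by its highest weight vectors, but its values under all valuations are. The use of a normal form in the next lemma is familiar from the study of invariant valuations \cite{LV}. In characteristic zero, compare the descriptions of integral closures and Rees valuations in \cite{DEP,BDHM}.

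\begin{lemma}\label{lem: valuation}
The types of valuations are exactly the real vectors with $0\le h_1\le\cdots\le h_r$. If $v$ has type $h$ and $J$ is a nonzero invariant ideal, then
\[
v(J)=\min\{\langle h,b\rangle: K(b)\in J\}.
\]
In particular $v(I)=\min_{a\in\Sigma^\vee}\langle h,a\rangle$.
\end{lemma}

\begin{proof}
Over the valuation ring $\mathcal O$ of $v$, write $X=AX_0B$ with $A,B$ invertible and
\[
X_0=\big(\diag(z_1,\ldots,z_r)\mid 0\big),\qquad 0\le v(z_1)\le\cdots\le v(z_r).
\]
Since $J$ is a rational $G$-module, $J\mathcal O$ is generated by the elements $f(X_0)$ with $f\in J$. Taking $J=D_i$ shows that $h_i=v(z_i)$. Conversely, if $0\le h_1\le\cdots\le h_r$, the monomial valuation with $v(x_{ij})=h_i$ has type $h$.

The value of $K(b)$ at $X_0$ is $z_1^{b_1}\cdots z_r^{b_r}$, so $v(J)$ is at most the stated minimum. For the other inequality, let $0\ne f\in J$ have row degree $w$. Then $f(X_0)$ is a scalar multiple of $z_1^{w_1}\cdots z_r^{w_r}$. The span of the orbit $Uf$ contains a nonzero $U$-invariant. Since $U$ adds multiples of earlier rows to later rows, every row degree $b$ occurring in this span satisfies $\gamma_i(b)\le\gamma_i(w)$ for all $i$. Hence $K(b)\in J$ for one such $b$, and \eqref{eq: parts} gives $\langle h,b\rangle\le\langle h,w\rangle\le v(f(X_0))$.
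\end{proof}

We can now compute the skew Waldschmidt constants. The optimal index $j$ depends only on the valuation.

\begin{theorem}\label{thm: Waldschmidt}
Let $v$ be a valuation of type $h$, and let $j_0\in\{t,\ldots,r\}$ minimize $v(D_j)/(j-t+1)$. For every nonzero proper invariant ideal $I$,
\[
\wh v^{\,t}(I)=\min_{a\in\Sigma^\vee,\ t\le j\le r}\langle h,a^{[j]}\rangle=\min_{a\in\Sigma^\vee}\langle h,a^{[j_0]}\rangle .
\]
Moreover $v(I^{(m)_t})\ge m\,\wh v^{\,t}(I)$ for all $m$.
\end{theorem}

\begin{proof}
The sequence $v(I^{(m)_t})$ is subadditive, so the limit exists and the last assertion holds.

\medskip\noindent\textbf{\em Upper bound.}
Fix $a$ and $j$, and put $b=a^{[j]}$ and $b^+=b+a_1(1^{t-1},0^q)$. Averaging a block of a decreasing vector cannot lower its tail sums, and $b^+_i\ge a_i$ for $i<t$. Hence $\gamma_i(b^+)\ge\gamma_i(a)$ for all $i$.

Let $m>rn$ be divisible by $j-t+1$, so that $mb$ and $mb^+$ are partitions. Let $u$ be any valuation, say of type $g$. Since $\Delta_i\in D_i$, equation \eqref{eq: parts} and Lemma \ref{lem: valuation} give
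\[
u(K(mb^+))\ge m\langle g,b^+\rangle\ge m\langle g,a\rangle\ge u(I^m).
\]
Thus $K(mb^+)\in\overline{I^m}\subseteq I^{m-rn}$, and $K(mb)\in I^{(m-rn)_t}$ by \eqref{eq: saturation}. Lemma \ref{lem: valuation} yields $v(I^{(m-rn)_t})\le m\langle h,b\rangle$. Letting $m$ grow, we get $\wh v^{\,t}(I)\le\langle h,a^{[j]}\rangle$.

\medskip\noindent\textbf{\em Lower bound.}
Put $\theta=v(D_{j_0})/(j_0-t+1)$ and
\[
h^*=(0^{t-1},\theta^{\,j_0-t+1},h_{j_0+1},\ldots,h_r).
\]
The choice of $j_0$ has two consequences. First, $\theta\le h_{j_0+1}$ if $j_0<r$, so $h^*$ is the type of a valuation $v^*$. Second, every partial sum $h^*_1+\cdots+h^*_i$ is at most $h_1+\cdots+h_i=v(D_i)$. By \eqref{eq: parts}, this gives $\langle h,b\rangle\ge\langle h^*,b\rangle$ for every partition $b$.

Let $K(b)\in I^{(m)_t}$. By \eqref{eq: saturation}, $K(b^+)\in I^m$ for some $b^+$ that differs from $b$ only in the first $t-1$ entries. Therefore
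\[
\langle h,b\rangle\ge\langle h^*,b\rangle=\langle h^*,b^+\rangle\ge v^*(I^m)=m\min_{a\in\Sigma^\vee}\langle h^*,a\rangle .
\]
Finally $\langle h^*,a\rangle=\langle h,a^{[j_0]}\rangle$ by \eqref{eq: average}, and Lemma \ref{lem: valuation} completes the proof.
\end{proof}

The passage from valuations to asymptotic resurgence follows the method of \cite{DFMS}.

\begin{theorem}\label{thm: asymptotic}
If $I\subseteq D_t$ is a nonzero invariant ideal, then $\wh\rho^{\,t}(I)=1/\mu$, where
\[
\mu=\min\{\omega_\Sigma(a^{[j]}): a\in\Sigma^\vee,\ t\le j\le r\}.
\]
\end{theorem}

\begin{proof}
Since $I\subseteq D_t$, every $a\in\Sigma^\vee$ has $a_t>0$. Hence $a^{[j]}\ge\varepsilon a$ for some $\varepsilon>0$, and $\mu>0$. By linear programming duality and \eqref{eq: parts},
\[
\omega_\Sigma(b)=\min\{\langle h,b\rangle: 0\le h_1\le\cdots\le h_r,\ \langle h,a\rangle\ge1\text{ for all }a\in\Sigma^\vee\}.
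\]
Lemma \ref{lem: valuation} and Theorem \ref{thm: Waldschmidt} now show that $\mu$ is the minimum of $\wh v^{\,t}(I)/v(I)$ over all valuations with $v(I)>0$.

If $m/k<1/\mu$, a valuation attaining this minimum has $v(I^{(ml)_t})<v(I^{kl})$ for $l\gg0$. So $I^{(ml)_t}\not\subseteq I^{kl}$ for $l\gg0$. Suppose instead that $m/k>1/\mu$. Every valuation satisfies $v(I^{(ml)_t})\ge ml\mu\,v(I)$, so $I^{(ml)_t}\subseteq\overline{I^{\lfloor ml\mu\rfloor}}$. For $l\gg0$ this ideal lies in $I^{kl}$, by the Brian\c con--Skoda theorem.
\end{proof}

\begin{example}
Let $r=3$, $t=2$ and $\Sigma=\{(3,3),(2,1^8)\}$. This is the example of \cite{BS} in which their formula would give $4$, whereas they show $\wh\rho^{\,2}(I_\Sigma)\ge5$. Here $\Sigma^\vee=\{(2,2,2),(9,1,0)\}$. The vectors $a^{[j]}$ are $(2,2,2)$, $(1,1,0)$ and $(\frac12,\frac12,\frac12)$, and $\omega_\Sigma$ takes the values $1$, $\frac15$ and $\frac14$ on them. Thus $\wh\rho^{\,2}(I_\Sigma)=5$.
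\end{example}

\begin{corollary}\label{cor: extremal}
If $D_t$ is the largest associated prime of $I$, then $\wh\rho(I)\le tq/r$. Equality holds if $\Sigma$ consists of one rectangle $(t^c)$, and in particular for $I=D_t$.
\end{corollary}

\begin{proof}
Let $a\in\Sigma^\vee$ and $t\le j\le r$. By \eqref{eq: equal} we have $a_1+\cdots+a_j\le t(a_t+\cdots+a_j)$. For $i\le j$ it follows that
\[
a_i+\cdots+a_j\le\frac{j-i+1}{j}(a_1+\cdots+a_j)\le\frac{t(j-t+1)}{j}\big(a^{[j]}_i+\cdots+a^{[j]}_j\big).
\]
Since $1\le t(j-t+1)/j\le tq/r$, we get $\gamma_i(a)\le\frac{tq}r\gamma_i(a^{[j]})$ for all $i$. Hence $\omega_\Sigma(a^{[j]})\ge r/(tq)$. If $\Sigma^\vee=\{a\}$ with $a=(c^t,0^{r-t})$, the constraint $i=1$ in \eqref{eq: omega} gives $\omega_\Sigma(a^{[r]})\le r/(tq)$.
\end{proof}

\section{Containments for GL-Invariant Ideals}\label{s: containment}

In this section $\operatorname{char}\kk=0$. An invariant ideal is then the sum of the irreducible modules generated by the $K(b)$ that it contains \cite{DEP}, so containments can be tested on these elements.

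\begin{notation}\label{not: tilde}
For $b\in\RR^r$ put $b'=(b_t,\ldots,b_r)\in\RR^q$. For a vector $a$ let $\wt a=(a_1^{\,t},a_2,a_3,\ldots)$ be the result of adding $t-1$ further copies of its first entry.
\end{notation}

By Theorem \ref{thm: Horn}~(2), part (1) of the main theorem of \cite{BS} takes the following form. The statement on ordinary powers rests on Whitehead's product formula, which is recalled there.

\begin{theorem}[\cite{BS}]\label{thm: dictionary}
Let $b$ be a partition with $r$ entries.
\begin{enumerate}
\item $K(b)\in I_\Sigma^k$ if and only if $b\succeq a^1*\cdots*a^k$ for some $a^1,\ldots,a^k\in\Sigma^\vee$.
\item $K(b)\in I_\Sigma^{(m)_t}$ if and only if $b'\succeq (a^1)'*\cdots*(a^m)'$ for some $a^1,\ldots,a^m\in\Sigma^\vee$.
\end{enumerate}
\end{theorem}

\subsection{High powers of isotypic ideals}

The next lemma uses the classical device of averaging a matrix over roots of unity. Its case $k=N$, $b=|a|\one$ is the nonvanishing theorem in the appendix of \cite{BS}.

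\begin{lemma}\label{lem: averaging}
Let $a,b\in\RR^N_{\ge0}$ be weakly decreasing and let $k\ge N$. Then $b\succeq a^{*k}$ if and only if $\gamma_i(b)\ge k\gamma_i(a)$ for all $i$, where $\gamma_i$ sums the entries $i,\ldots,N$.
\end{lemma}

\begin{proof}
The sum of the $N-i+1$ smallest eigenvalues is superadditive, so the condition is necessary.

Conversely, put $w_i=\min\{b_i,\theta\}$, with $\theta\geq 0$ chosen so that $|w|=k|a|$. Say $w_1=\cdots=w_p=\theta$ and $w_i=b_i$ for $i>p$. Then $\gamma_i(w)\ge k\gamma_i(a)$ for $i=1$ and for $i>p$. The inequality also holds in between, since there $\gamma_i(w)$ is affine in $i$ and $\gamma_i(a)$ is convex. Thus $a$ majorizes $w/k$. By the Schur--Horn theorem \cite{Horn}, some Hermitian matrix $A$ with spectrum $a$ has diagonal $w/k$. Let $Z=\diag(\zeta,\zeta^2,\ldots,\zeta^N)$ with $\zeta=e^{2\pi\sqrt{-1}/k}$. Since $k\ge N$,
\[
\sum_{l=1}^kZ^lAZ^{-l}=\diag(w),
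\]
and $w\le b$.
\end{proof}

Part (2) below has the same form as the degree criterion for $D_\sigma$ in \cite{BMMSS}.

\begin{theorem}\label{thm: isotypic}
Let $\sigma$ be a nonempty diagram, let $1\le t\le\sigma_1$, and put $g=\gamma_t(\sigma^\vee)$.
\begin{enumerate}
\item For $k\ge r$ we have $I_\sigma^k=D_\sigma^k$.
\item For $k\ge r$ we have $I_\sigma^{(m)_t}\subseteq I_\sigma^k$ if and only if $m\ge k$ and $mg+(t-1)\lceil mg/q\rceil\ge k|\sigma|$.
\item The resurgence $\rho^t(I_\sigma)$ is the largest among $q|\sigma|/(rg)$ and the finitely many ratios $m/k$ with $k<r$ and $I_\sigma^{(m)_t}\not\subseteq I_\sigma^k$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) Put $a=\sigma^\vee$. Clearly $I_\sigma^k\subseteq D_\sigma^k$. If $K(b)\in D_\sigma^k$, then Lemma \ref{lem: valuation} gives $\langle h,b\rangle\ge v(D_\sigma^k)=k\langle h,a\rangle$ for every valuation $v$, where $h$ is its type. So $\gamma_i(b)\ge k\gamma_i(a)$ for all $i$, and $K(b)\in I_\sigma^k$ by Lemma \ref{lem: averaging}.

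(2) Localizing at $D_t$ shows that $m\ge k$ is necessary, so assume it. By Lemma \ref{lem: averaging}, $K(b)\in I_\sigma^{(m)_t}$ if and only if $\gamma_i(b)\ge m\gamma_i(a)$ for $i\ge t$. Any such $b$ has $b_t\ge\lceil mg/q\rceil$, and therefore
\[
\gamma_i(b)\ge mg+(t-i)\lceil mg/q\rceil\qquad(1\le i\le t).
\]
Equality holds for $b=\wt\nu$, where $\nu$ is the partition of $mg$ into $q$ parts that differ by at most one. So the containment holds exactly when the right side is at least $k\gamma_i(a)$ for $1\le i\le t$. That side is affine in $i$, while $\gamma_i(a)$ is convex. It thus suffices to check $i=1$ and $i=t$, which gives the stated conditions.

(3) By \cite{BS} we have $\wh\rho^{\,t}(I_\sigma)=q|\sigma|/(rg)\ge1$. By (2), the containment holds whenever $k\ge r$ and $m/k$ is at least this number. The case $k=r$ also bounds the exponents $m$ that occur for $k<r$.
\end{proof}

\subsection{Uniform containments}

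From now on $1<t<r$, and $D_t$ is the largest associated prime of $I=I_\Sigma$. By \eqref{eq: equal}, each $a\in\Sigma^\vee$ is recovered from $a'$ by the operation of Notation \ref{not: tilde}. In view of Theorem \ref{thm: dictionary}, the containment $I^{(m)}\subseteq I^k$ follows from the assertion
\begin{equation}\label{eq: goal}
b\succeq a^1*\cdots*a^m\quad\Longrightarrow\quad \wt b\succeq\wt a^{\,i_1}*\cdots*\wt a^{\,i_k}\ \text{ for some } i_1,\ldots,i_k,
\end{equation}
where $b$ and the $a^i$ are partitions with $q$ entries and $\wt a^{\,i}\in\Sigma^\vee$. We prove \eqref{eq: goal} in two ways. The first selects the factors with the smallest first entries.

\begin{theorem}\label{thm: q}
Let $\kappa=\lfloor(r-1)/(q-1)\rfloor$. If $m/k>q-1/\kappa$, then $I^{(m)}\subseteq I^k$.
\end{theorem}

\begin{proof}
Put $y(k)=\lceil k/\kappa\rceil-1$. We may take $m=qk-y(k)$, the least value allowed. Note that $m\ge k$. Order the factors in \eqref{eq: goal} so that the numbers $c_i=a^i_1$ weakly increase, and put $c=c_k$ and $s=c_1+\cdots+c_k$. We show that $\wt b\succeq\wt a^{\,1}*\cdots*\wt a^{\,k}$.

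If $b_1\ge s$, add scalar blocks of size $t-1$ to the matrices $B,A_1,\ldots,A_k$, with scalars $b_1,c_1,\ldots,c_k$. This gives the required relation.

Assume now that $b_1<s$. Put $d=b-s\one$, $g_i=a^i_1-a^i_2$ and $\varepsilon=(0^t,(-1)^{q-1})$. Then $\wt b=s\one+\wt d$ and $\wt a^{\,i}\le c_i\one+g_i\varepsilon$, so it suffices to prove
\begin{equation}\label{eq: deficit}
\wt d\succeq g_1\varepsilon*\cdots*g_k\varepsilon .
\end{equation}
Taking traces gives $|b|\ge\sum_{i\le k}(2c_i-g_i)+(m-k)c$. Since $s\le kc$ and $q\ge2$, the pair $(g,d)$ lies in the polytope defined by
\[
g\in[0,c]^k,\qquad 0\ge d_1\ge\cdots\ge d_q,\qquad -(d_1+\cdots+d_q)+\sum_{i\le k}(c-g_i)\le y(k)\,c .
\]
By convexity it is enough to verify \eqref{eq: deficit} at the vertices. The polytope is cut out of the product of a cube and a simplicial cone by one inequality, so each vertex lies on an edge of that product. If $d=0$, then \eqref{eq: deficit} is clear. At any other vertex, some number $k'$ of the $g_i$ equal $c$, the rest vanish, and $d=(0^{q-j},(-\delta)^j)$ with
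\[
0<j\delta\le\big(y(k)-(k-k')\big)c\le y(k')\,c .
\]

If $j<q$, then $\wt d\ge k'c\,\varepsilon$, and diagonal matrices give \eqref{eq: deficit}.

If $j=q$, then $\wt d=-\delta\one$. Put $p=\lfloor k'/(\kappa+1)\rfloor$. From $k'\le p(\kappa+1)+\kappa$ we get $y(k')\le2p\le qp$, so $\delta\le pc$. Since $(\kappa+1)(q-1)\ge r$, the set $[r]$ can be covered by $\kappa+1$ subsets of size $q-1$. Hence $k'$ suitable permutations of $c\varepsilon$ have sum at most $-pc\one$. Again diagonal matrices give \eqref{eq: deficit}.
\end{proof}

The second argument gives a bound that does not involve the size of $X$. It uses Theorem \ref{thm: appendix} of the appendix and the following theorem of Alon, Frankl and Lov\'asz \cite[Theorem 1.1]{AFL}. If $m\ge tk+(t-1)(p-1)$ and the $k$-subsets of $[m]$ are colored with $p$ colors, then some $t$ pairwise disjoint $k$-subsets have the same color.

\begin{theorem}\label{thm: t}
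If $k\ge2$ and $m\ge tk+(t-1)\big(\min\{k-1,|\Sigma|\}-1\big)$, then $I^{(m)}\subseteq I^k$.
\end{theorem}

\begin{proof}
Choose matrices $A_1,\ldots,A_m,B$ realizing the left side of \eqref{eq: goal}. For a $k$-subset $S\subseteq[m]$, let $\lambda^S\le b$ be the spectrum of $\sum_{i\in S}A_i$. Let $\Theta_j$ be the convex functions defined in \eqref{eq: Theta}. For pairwise disjoint sets $S_1,\ldots,S_t$, Theorem \ref{thm: appendix}~(1) gives
\begin{equation}\label{eq: disjoint}
\Theta_j(\lambda^{S_1})+\cdots+\Theta_j(\lambda^{S_t})\le b_1+\cdots+b_{tj}\qquad\text{for all }j\ge1 .
\end{equation}

Suppose first that $m\ge tk+(t-1)(|\Sigma|-1)$. Group equal factors $a^i$ into packets of size $t$. At most $(t-1)|\Sigma|$ factors are left over, so there are at least $k$ packets. We can therefore choose disjoint $k$-subsets $S_1,\ldots,S_t$ that all carry the same factors $a^{i_1},\ldots,a^{i_k}$. Let $\lambda$ be the average of the $\lambda^{S_g}$. By convexity and \eqref{eq: disjoint}, we have $\lambda\le b$, $\lambda\succeq a^{i_1}*\cdots*a^{i_k}$, and $t\,\Theta_j(\lambda)\le b_1+\cdots+b_{tj}$ for all $j$. Theorem \ref{thm: appendix}~(2) gives \eqref{eq: goal}.

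Suppose next that $m\ge tk+(t-1)(k-2)$ and that \eqref{eq: goal} fails. By Theorem \ref{thm: appendix}~(2), we can color each $k$-subset $S$ with an index $j\in[k-1]$ such that $t\,\Theta_j(\lambda^S)>b_1+\cdots+b_{tj}$. Some $t$ pairwise disjoint subsets then have the same color, contradicting \eqref{eq: disjoint}.
\end{proof}

\subsection{Rectangular diagrams}

The ideal of a rectangle $(t^c)$ is $D_t$-primary \cite[Corollary 5.3]{DEP}. When $c$ is large, it shows that the preceding bounds are sharp.

\begin{proposition}\label{prop: sharp}
Let $I=I_{(t^c)}$ with $c\ge q$, and let $k\ge2$.
\begin{enumerate}
\item If $k(q-1)\le r-1$, then $I^{(qk-1)}\not\subseteq I^k$.
\item If $kt\le r+1$, then $I^{(tk-1)}\not\subseteq I^k$.
\end{enumerate}
\end{proposition}

\begin{proof}
Here $\Sigma^\vee=\{a\}$ with $a=(c^t,0^{r-t})$ and $a'=(c,0^{q-1})$. A matrix with spectrum $a$ is $c$ times the orthogonal projection onto a $t$-dimensional subspace of $\CC^r$. So if $K(b)\in I^k$, there are $t$-dimensional subspaces $V_1,\ldots,V_k$, with projections $\Pi_i$, such that $B-c\sum\Pi_i$ is positive semidefinite for some $B$ with spectrum $b$.

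(1) Let $b=(ck-1)\one$. Since $q(ck-1)\ge c(qk-1)$ and $qk-1\ge q$, Lemma \ref{lem: averaging} gives $K(b)\in I^{(qk-1)}$. Any $k$ subspaces of codimension $q-1$ in $\CC^r$ share a nonzero vector. Thus $K(b)\in I^k$ would force $b_1\ge ck$, which is false.

(2) Put $m=tk-1$ and $j=(k-1)t$, so that $j\le q\le c$ and $j\le m$. Let $\beta=\lceil cm/j\rceil$ and $b=(\beta^{\,kt-1},0,\ldots,0)$. Lemma \ref{lem: averaging}, with $N=j$, gives $K(b)\in I^{(m)}$. Also
\[
\beta<\frac{cm}j+1\le\frac{c(m+1)}j=\frac{ck}{k-1}.
\]
Suppose $K(b)\in I^k$. The $V_i$ lie in the image of $B$, which has dimension $kt-1$. So there is a relation $\sum v_i=0$, with $v_i\in V_i$, that has $p\ge2$ nonzero terms. The span of the $v_i$ has dimension at most $p-1$. Taking traces on it gives $cp\le\beta(p-1)$. Hence $\beta\ge ck/(k-1)$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem B]
The containments are Theorems \ref{thm: q} and \ref{thm: t}, together with $I^{(1)}=I$ for the case $k=1$. If $q\le t$, then $\kappa\ge2$, and Proposition \ref{prop: sharp}~(1) applies with $k=\kappa$ and with $k=2$. If $t\le q$, then Proposition \ref{prop: sharp}~(2) applies with $k=2$.
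\end{proof}

\begin{example}
Let $r=n=3$ and $I=I_{(2,2)}$. Then $(\det X)^3\in I^{(3)}\setminus I^2$. Theorem B and Corollary \ref{cor: extremal} give $\rho(I)=3/2$ and $\wh\rho(I)=4/3$.
\end{example}

\section{Generalized Symbolic Rees Algebras}\label{s: Rees}

We return to arbitrary characteristic. As in \cite{BS}, we pass to $U$-invariants. By a theorem of Grosshans \cite[Theorem 16.2]{Gro}, valid in all characteristics, a commutative $\kk$-algebra $A$ with a rational $G$-action is finitely generated if and only if $A^U$ is. This reduces the problem to saturating a monomial algebra by one variable, and no formula for the powers of $I$ is needed.

\begin{theorem}\label{thm: Rees}
For every nonzero invariant ideal $I$ and $1\le t\le r$, the algebra $A'=\bigoplus_{m\ge0}I^{(m)_t}T^m$ is finitely generated.
\end{theorem}

\begin{proof}
Let $A=\bigoplus_m I^mT^m$ be the Rees algebra. For $t=1$ we have $A'=A$, so let $t\ge2$. Both $A^U$ and $(A')^U$ are subalgebras of the polynomial ring $\kk[\Delta_1,\ldots,\Delta_r,T]$ spanned by monomials. By Grosshans' theorem, $A^U$ is generated by finitely many monomials $u_1,\ldots,u_s$.

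Let $\varphi$ be the substitution $\Delta_{t-1}\mapsto1$. By \eqref{eq: saturation}, each $\varphi(u_i)$ lies in $(A')^U$. If $u$ is a monomial of $(A')^U$, then $\Delta_{t-1}^eu\in A^U$ for some $e$, so $\varphi(u)$ is a product of the $\varphi(u_i)$. Hence $\Delta_{t-1},\varphi(u_1),\ldots,\varphi(u_s)$ generate $(A')^U$. A second application of Grosshans' theorem finishes the proof.
\end{proof}

\appendix
\section{Repeating the largest eigenvalue}\label{s: appendix}

This appendix proves the result used in Theorem \ref{thm: t}. Fix $t\ge2$. All spectra here are nonnegative and weakly decreasing, and we pad them with zeros as needed. For a fixed spectrum $b$ and $j\ge0$, define
\begin{equation}\label{eq: Theta}
\Theta_j(\lambda)=\lambda_1+\cdots+\lambda_j+\sum_{s>j}\max\{0,\ \lambda_s-b_{s+(t-1)j}\}.
\end{equation}
We begin with the simplest case, which shows what these functions measure.

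\begin{example}
Let $t=k=2$, $a^1=a^2=(1)$ and $\lambda=(1,1)\le b$. Then $\Theta_1(\lambda)=1+x$, where $x=\max\{0,1-b_3\}$. Two projections of rank two can have a sum with spectrum $(1+x,1,1,1-x)$. This vector lies below $\wt b=(b_1,b_1,b_2,b_3,\ldots)$ as soon as $2\Theta_1(\lambda)\le b_1+b_2$.
\end{example}

\begin{theorem}\label{thm: appendix}
\leavevmode
\begin{enumerate}
\item If $b\succeq\lambda^1*\cdots*\lambda^t$, then $\sum_{g=1}^t\Theta_j(\lambda^g)\le b_1+\cdots+b_{tj}$ for all $j\ge1$.
\item Suppose that $\lambda\le b$, that $\lambda\succeq a^1*\cdots*a^k$, and that $t\,\Theta_j(\lambda)\le b_1+\cdots+b_{tj}$ for $1\le j\le k-1$. Then $\wt b\succeq\wt a^{\,1}*\cdots*\wt a^{\,k}$.
\end{enumerate}
\end{theorem}

We work with general flags in $\CC^N$ as in Section \ref{ss: Horn}, where $N$ is large compared with $t$, $j$, $k$ and the number of nonzero entries of the spectra. We have
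\[
b(Q(W))=\sum_s(b_s-b_{s+1})\dim\big((W+F^s)/F^s\big).
\]
Hence the function $f(W)=b(Q(W))$ is submodular:
\[
f(W_1+W_2)+f(W_1\cap W_2)\le f(W_1)+f(W_2).
\]
In particular it is subadditive.

\begin{proof}[Proof of Theorem \ref{thm: appendix}~(1)]
Put $z=(t-1)j$ and $Y=E^1_j\oplus\cdots\oplus E^t_j$, so that $Q(Y)=[tj]$. Let $T_g=\{s>j:\lambda^g_s>b_{s+z}\}$. For $s\in T_g$, the space $Y+E^g_s$ has dimension $s+z$. By general position it meets $F^{s+z-1}$ in a line $\Lambda_{g,s}$. This line is not contained in $Y+E^g_{s-1}$, and $Q(\Lambda_{g,s})=\{s+z\}$.

Let $W$ be the sum of $Y$ and all these lines. For $s\in T_g$, the space $Y+\Lambda_{g,s}$ contains a vector of $E^g_s\setminus E^g_{s-1}$. So $P_g(W)\supseteq[j]\cup T_g$. Theorem \ref{thm: Horn}~(1) and subadditivity give
\[
\sum_g\lambda^g([j]\cup T_g)\le b(Q(W))\le b([tj])+\sum_g\sum_{s\in T_g}b_{s+z},
\]
which is the assertion.
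\end{proof}

For part (2) we turn each inequality required of $\wt b$ into one that is known for $\lambda$. The next lemma produces the new inequality.

\begin{lemma}\label{lem: rows}
Let $\nu\succeq\pi^1*\cdots*\pi^k$ be partitions with $\ell$ entries, and let $M\subseteq[k]$ be a set of indices with $\pi^i_\ell=0$. Suppose that $\min\{|M|,\nu_\ell+1\}\le h<\ell$. Then the relation remains true after the following deletions:
\begin{itemize}
\item the last $h$ entries of $\nu$;
\item the first $h-1$ entries and the last entry of $\pi^i$, for $i\in M$;
\item the first $h$ entries of $\pi^i$, for $i\notin M$.
\end{itemize}
\end{lemma}

\begin{proof}
By Theorem \ref{thm: Horn}~(2), there is a chain of partitions $0=\mu^0\le\mu^1\le\cdots\le\mu^k\le\nu$ with Littlewood--Richardson tableaux of shape $\mu^i/\mu^{i-1}$ and content $\pi^i$. Erase row $\ell$ from each tableau. What remains is again a Littlewood--Richardson tableau. By the lattice word condition, the number of entries $p+1$ in the whole tableau is at most the number of entries $p$ above row $\ell$. So the new content is at least $(\pi^i_2,\ldots,\pi^i_\ell)$. If the $i$-th tableau has no box in row $\ell$, call $i$ \emph{spared}. Its new content is then $(\pi^i_1,\ldots,\pi^i_{\ell-1})$.

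In one step we may therefore delete the last entry of $\nu$, the last entry of $\pi^i$ for any chosen spared indices $i$, and the first entry of every other $\pi^i$. At most $\nu_\ell$ indices fail to be spared. Moreover, any one index with $\pi^i_\ell=0$ can be spared by placing its factor first.

We perform $h$ such steps, in such a way that each $i\in M$ loses its last entry exactly once. Until that happens, $\pi^i$ still ends in zero. If $h\ge|M|$, we treat the indices of $M$ one per step. If $h\ge\nu_\ell+1$, the first step treats all but at most $\nu_\ell$ of them, and we treat the others one per step.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: appendix}~(2)]
Put $c_i=a^i_1$. Note that $\wt b_s=b_{\max\{1,s-t+1\}}$, so $\wt b_{tu}=b_{t(u-1)+1}$. Also $\Theta_0(\lambda)=0$. The hypothesis therefore implies
\begin{equation}\label{eq: budget}
\Theta_j(\lambda)\le\wt b_t+\wt b_{2t}+\cdots+\wt b_{jt}\qquad(0\le j\le k-1).
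\end{equation}
Take traces on a $u$-dimensional space containing a top eigenvector of each of the first $u$ factors. For any ordering of the factors, this gives
\begin{equation}\label{eq: tops}
c_1+\cdots+c_u\le\lambda_1+\cdots+\lambda_u\le\Theta_{u-1}(\lambda)+b_{t(u-1)+1}\le\wt b_t+\wt b_{2t}+\cdots+\wt b_{ut}\qquad(1\le u\le k).
\end{equation}

Put $f(W)=\wt b(Q(W))$. By Theorem \ref{thm: Horn}~(1), we must show that every subspace $W$ satisfies
\begin{equation}\label{eq: target}
\sum_i\wt a^{\,i}(P_i(W))\le f(W).
\end{equation}
Let $N_0$ bound the number of nonzero entries of the $\wt a^{\,i}$. Replacing $W$ by $\sum_i(W\cap E^i_{N_0})$ preserves the left side and does not increase the right side. We may thus assume $\dim W\le kN_0$, a bound independent of $N$.

\medskip\noindent\textbf{\em Step 1: enlarging $W$.}
Put $e_i=\max\{1,\dim(W\cap E^i_t)\}$. Number first the indices with $W\cap E^i_t\ne0$, in decreasing order of $e_i$, and add their spaces $E^i_t$ to $W$. Continue to add, one at a time, any further $E^i_t$ that meets the space built so far. Say $\tau$ spaces are added in all, and put
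\[
Y_u=E^1_t\oplus\cdots\oplus E^u_t,\qquad W_u=W+Y_u\qquad(0\le u\le\tau).
\]
Then $e_1\ge\cdots\ge e_k$, and $\dim(W_{u-1}\cap E^u_t)\ge e_u$ for $1\le u\le\tau$. For $i>\tau$ we have $W_\tau\cap E^i_t=0$ and $e_i=1$. Write $P_i=P_i(W_\tau)$ and $Q=Q(W_\tau)$. Thus $P_i\supseteq[t]$ for $i\le\tau$, while $P_i\cap[t]=\emptyset$ for $i>\tau$.

By general position $Q(Y_u)=[tu]$. The space $W_{u-1}\cap Y_u$ lies between $Y_{u-1}$ and $Y_u$ and has dimension at least $t(u-1)+e_u$. Hence $f(W_{u-1}\cap Y_u)\ge f(Y_{u-1})+e_u\wt b_{tu}$. Submodularity, applied to $W_{u-1}$ and $Y_u$, gives
\[
f(W_{u-1})-f(Y_{u-1})\ge f(W_u)-f(Y_u)+e_u\wt b_{tu}.
\]
Summing over $u$, we obtain
\[
f(W)\ge\wt b(Q\setminus[t\tau])+\sum_{u\le\tau}e_u\wt b_{tu}.
\]

Let $J_i=\{s-t+1:s\in P_i,\ s\ge t\}$. The set $P_i(W)$ lies in $P_i$ and has at most $e_i$ elements in $[t]$. Therefore
\[
\wt a^{\,i}(P_i(W))\le(e_i-1)c_i+a^i(J_i).
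\]
The numbers $e_u-1$ are nonnegative and weakly decreasing, so \eqref{eq: tops} and summation by parts give $\sum_u(e_u-1)c_u\le\sum_u(e_u-1)\wt b_{tu}$. Put $y_p=tp$ for $p\le\tau$, and let $y_{\tau+1}<\cdots<y_d$ be the elements of $Q\setminus[t\tau]$. We have reduced \eqref{eq: target} to
\begin{equation}\label{eq: reduced}
\sum_ia^i(J_i)\le\sum_{p=1}^d\wt b_{y_p}.
\end{equation}

\medskip\noindent\textbf{\em Step 2: deleting gaps.}
Let $j$ be the largest integer with $0\le j\le\min\{k-1,d\}$ such that $y_p\le tp$ for all $p\le j$. Put $h=j+1-\tau$, which is nonnegative, and $M=\{\tau+1,\ldots,k\}$. Set
\[
\nu=\pi(Q)-t\tau\one,\qquad \pi^i=\pi(P_i)-t\one\quad(i\le\tau),\qquad \pi^i=\pi(P_i)\quad(i\in M).
\]
These are partitions, and $\nu\succeq\pi^1*\cdots*\pi^k$ by Theorem \ref{thm: Horn}~(3). Their length $\ell=N-\dim W_\tau$ exceeds $(t-1)h$, because $N$ is large. For $i\in M$ the last $t$ entries of $\pi^i$ vanish.

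We claim that Lemma \ref{lem: rows} can be applied $t-1$ times in succession with this $h$ and $M$. There are three cases.
\begin{itemize}
\item If $j=k-1$, then $h=|M|$.
\item If $j=d$, then all entries of $\nu$ are at most $d-\tau=h-1$.
\item Otherwise $j\ge\tau$ and $y_{j+1}>t(j+1)$. Exactly $t\tau+h-1$ elements of $Q$ precede $y_{j+1}$, so more than $(t-1)h$ gaps precede it. The last $(t-1)h$ entries of $\nu$ are therefore at most $h-1$.
\end{itemize}
This proves the claim. Apply the lemma $t-1$ times. Then add $\one$ to each of the first $\tau$ factors and $\tau\one$ to the left side. The result is a relation between partitions of length $\ell'=\ell-(t-1)h$. We now identify these with partitions of subsets of $[N']$, where $N'=N-t+1$.

The $i$-th factor consists of the $\ell'$ smallest entries of $\pi(J_i)$. It thus equals $\pi(J_i^+)$, where $J_i^+\supseteq J_i$ is the complement in $[N']$ of the first $\ell'$ gaps of $J_i$.

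The left side equals $\pi(L)$, where $L$ is obtained as follows. Write $Q$ as a word of zeros and ones. Delete the first $(t-1)\tau$ ones and the first $(t-1)h$ zeros, and append $(t-1)j$ ones. The first $d$ elements of $L$ are
\[
l_p=\max\{p,\ y_p-(t-1)(j+1)\}\qquad(1\le p\le d).
\]
The other elements are the appended ones, and $\lambda$ vanishes there because $N$ is large.

\medskip\noindent\textbf{\em Step 3: conclusion.}
By Theorem \ref{thm: Horn}~(3), the sets $J_1^+,\ldots,J_k^+,L$ are the position of a subspace of $\CC^{N'}$. Since $\lambda\succeq a^1*\cdots*a^k$, Theorem \ref{thm: Horn}~(1) gives
\[
\sum_ia^i(J_i)\le\sum_ia^i(J_i^+)\le\lambda(L)=\sum_{p=1}^d\lambda_{l_p}.
\]
For $p\le j$ we have $l_p=p$, because $y_p\le tp$. For $p>j$ the $l_p$ are distinct, exceed $j$, and satisfy $l_p+(t-1)j\ge y_p-t+1$. By \eqref{eq: Theta} and \eqref{eq: budget},
\[
\sum_{p=1}^d\lambda_{l_p}\le\Theta_j(\lambda)+\sum_{p>j}b_{l_p+(t-1)j}\le\sum_{p\le j}\wt b_{tp}+\sum_{p>j}\wt b_{y_p}\le\sum_{p=1}^d\wt b_{y_p}.
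\]
This proves \eqref{eq: reduced}, and with it the theorem.
\end{proof}

\end{document}
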